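\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
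\newcommand{\cF}{\mathcal{F}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Discrepancy of Optimal Dilates of Finite Integer Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let \(A\) be a set of \(N\) positive integers, and let \(D(A,\theta)\) be the
unnormalised discrepancy of the dilate \(\theta A\) modulo one. A question of
Koml\'os asks how uniform this dilate can be made by the choice of \(\theta\).
Konyagin, Ruzsa and Schlag showed that in the worst case the optimal
discrepancy lies between \(\sqrt{N/\log N}\) and \(\sqrt N\log N\). We
construct sets \(A\subset[1,2N]\) such that
\[
  D(A,\theta)\ge c\sqrt N\log\log N\qquad\text{for every real }\theta .
\]
We also prove that every \(A\subset[1,X]\) satisfies
\[
  \int_0^1D(A,\theta)\,d\theta\le C\sqrt N\log\log X .
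\]
Hence \(\sqrt N\log\log N\) is the exact worst-case order for integers of
polynomial, or even quasi-polynomial, size.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let \(A\) be a set of \(N\) positive integers and let
\(\theta\in\bbT=\bbR/\bbZ\). We measure the uniformity of the points
\(a\theta\), \(a\in A\), by their discrepancy
\begin{equation}\label{eq:disc}
  D(A,\theta)=\sup_J\bigl|\#\{a\in A:a\theta\in J\}-N|J|\bigr|,
\end{equation}
where \(J\) ranges over the half-open arcs of \(\bbT\). We study the best
dilate of the worst set:
\begin{equation}\label{eq:Delta}
  \Delta(N,X)=\max_{\substack{A\subset[1,X]\\ |A|=N}}\ \inf_{\theta\in\bbT}D(A,\theta),
  \qquad
  \Delta(N)=\sup_X\Delta(N,X).
\end{equation}

The problem of finding a nearly uniform dilate of a given finite set is
attributed to Koml\'os in~\cite{KRS}. (It is unrelated to his conjecture on
balancing vectors.) Konyagin--Ruzsa--Schlag~\cite{KRS} reduced the problem
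for real numbers to the integer case and proved that
\begin{equation}\label{eq:KRS}
  \sqrt{\frac N{\log N}}\ll\Delta(N)\ll\sqrt N\log N .
\end{equation}
The obvious candidate within this range is \(\sqrt N\). It is the order of the
discrepancy of \(N\) independent uniform points. Moreover, by Parseval's
identity, every set has a dilate for which the error in~\eqref{eq:disc} is
\(O(\sqrt N)\) in root mean square over the arcs.

We show that this candidate is too small: there are sets all of whose dilates
are less uniform than a random sample.

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant \(c>0\) such that, for all sufficiently large
\(N\), some set \(A\subset\{1,\dots,2N\}\) with \(|A|=N\) satisfies
\begin{equation}\label{eq:main-lower}
  D(A,\theta)\ge c\sqrt N\log\log N\qquad\text{for every }\theta\in\bbT .
\end{equation}
\end{theorem}

The iterated logarithm also bounds the discrepancy of an average dilate.

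\begin{theorem}[Upper bound]\label{thm:upper}
There is an absolute constant \(C\) such that, for every \(X\ge16\) and every
set \(A\subset[1,X]\) of \(N\) integers,
\begin{equation}\label{eq:main-upper}
  \int_\bbT D(A,\theta)\,d\theta\le C\sqrt N\log\log X .
\end{equation}
\end{theorem}

\begin{corollary}[Exact order]\label{cor:exact}
Fix \(\gamma>1\). Uniformly for \(2N\le X\le\exp((\log N)^\gamma)\), as
\(N\to\infty\),
\[
  \Delta(N,X)\asymp_\gamma\sqrt N\log\log N .
\]
\end{corollary}

\begin{remark}
Theorem~\ref{thm:lower} gives \(\Delta(N)\gg\sqrt N\log\log N\), so
\(\Delta(N)/\sqrt N\to\infty\). We do not prove the matching upper bound for
\(\Delta(N)\), where the integers may be arbitrarily large. The size of the
integers enters the proof of Theorem~\ref{thm:upper} only through
Lemma~\ref{lem:expansion}.
\end{remark}

\subsection{Related work and comparison}

Alon and Peres~\cite{AlonPeres} used second moments to show that every large
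finite subset of the circle has a dilate with small gaps and small
discrepancy. The paper of Konyagin--Ruzsa--Schlag~\cite{KRS} is the closest to
ours. Besides~\eqref{eq:KRS}, it treats the largest gap and the largest number
of points in an arc of length \(1/N\), and it uses random constructions for
lower bounds, as we do.

There is a parallel metric theory for infinite increasing sequences of
integers. Baker~\cite{Baker} proved that the first \(N\) terms have
discrepancy \(O(\sqrt N(\log N)^{3/2+\varepsilon})\) for almost every
\(\theta\). Berkes and Philipp~\cite{BerkesPhilipp} showed that
\(\sqrt{N\log N}\) can be reached infinitely often. The values of \(N\) at
which this happens depend on \(\theta\), so such examples do not bound
\(\Delta(N)\).

For a fixed arc, G\'al's theorem~\cite{Gal} on greatest common divisors shows
that the error in~\eqref{eq:disc} has \(L^2(d\theta)\)-norm
\(O(\sqrt N\log\log N)\), and that this order can occur; see also
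\cite{ABS,LewkoRadziwill}. Theorem~\ref{thm:upper} allows the arc to depend on
\(\theta\), and Theorem~\ref{thm:lower} replaces a mean square by a minimum.
Like G\'al's examples, our construction uses the near invariance of a large
set of divisors under multiplication by small primes.

The same order appears in the theory of character sums. Paley~\cite{Paley}
found quadratic characters modulo \(q\) with partial sums of size
\(\sqrt q\log\log q\). Montgomery and Vaughan~\cite{MV} proved that this is
maximal under the generalised Riemann hypothesis. We follow them in estimating
smooth frequencies trivially and factoring a large prime out of the others.
The comparison of two prime multipliers in Section~\ref{sec:upper} is a
variant of the method of Daboussi and K\'atai~\cite{Katai}. Our results are
unconditional.

\subsection{Outline of the proofs and organization}

Write \(e(x)=e^{2\pi ix}\) and \(S_A(\theta)=\sum_{a\in A}e(a\theta)\).
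Section~\ref{sec:elementary} compares \(D(A,\theta)\) with the highest peak,
in the variable \(t\), of sums such as \(\sum_hS_A(h\theta)e(-ht)/h\).

In Section~\ref{sec:lower} we partition the circle into small tiles so that
\(\theta\) and \(h\theta\) usually share a tile for many \(h\). The partition
comes from Broder's min-wise hashing rule~\cite{Broder}. Each tile produces a
peak at a random position. We compute second moments by averaging over this
position, as in the moving-target method used by Peres and
Yang~\cite{PeresYang} for gaps of lacunary dilates. Resampling the position
shows that the other tiles are unlikely to cancel the peak. This
gives~\eqref{eq:main-lower} outside a small set of dilations, which
Section~\ref{sec:repair} removes by a Gaussian perturbation.

Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. It is independent of
Sections~\ref{sec:lower} and~\ref{sec:repair}. We show that the peaks
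contributed by the multiples of different primes rarely occur at the same
\(t\).

Throughout, \(\|x\|\) is the distance from \(x\) to \(\bbZ\), and \(|E|\) is
the Lebesgue measure of \(E\subset\bbT\). Implied constants are absolute. An
integer is \(y\)-smooth if it has no prime factor larger than \(y\).

\section{Elementary estimates for the discrepancy}\label{sec:elementary}

The Fej\'er kernel \(F_n(x)=\sum_{|h|<n}(1-|h|/n)e(hx)\) is nonnegative, has
integral one, and satisfies
\begin{equation}\label{eq:fejer}
  \int_{\|x\|\ge s}F_n(x)\,dx\le\frac1{2ns}.
\end{equation}
Koksma's inequality \cite[Chapter~2, Theorem~5.1]{KN} gives
\(|\sum_{a\in A}f(a\theta)|\le V D(A,\theta)\) for every function \(f\) on
\(\bbT\) with mean zero and total variation \(V\). In particular,
\begin{equation}\label{eq:one-harmonic}
  |S_A(h\theta)|\le4h\,D(A,\theta),\qquad h\ge1 .
\end{equation}

\begin{lemma}[Test function]\label{lem:test}
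For integers \(1\le H_0<H\), put
\[
  \tau_h=\frac{(1-h/H)-(1-h/H_0)_+}{h},\qquad
  T(x)=\sum_{1\le h<H}\tau_h\sin(2\pi hx).
\]
Then \(0\le\tau_h\le1/h\), \(\sum_h\tau_h^2\le2/H_0\), \(|T|\le\pi\) and
\(|T'|\le2\pi H\). Moreover,
\begin{equation}\label{eq:test}
  \Bigl|\sum_{a\in A}T(a\theta-t)\Bigr|\le2\pi D(A,\theta)
  \qquad\text{for all }\theta,t\in\bbT .
\end{equation}
\end{lemma}

\begin{proof}
We have \(0\le\tau_h\le\min(1/h,1/H_0)\) and \(T'=\pi(F_H-F_{H_0})\). Thus
\(T\) has total variation at most \(2\pi\). It vanishes at zero and has mean
zero, and the assertions follow.
\end{proof}

\begin{lemma}[Smoothing]\label{lem:smoothing}
If \(|A|=N\), then
\begin{equation}\label{eq:smoothing}
  D(A,\theta)\le16+\frac2N\sum_{Y=1}^{N-1}\ \sup_{t\in\bbT}\,
  \Bigl|\sum_{h=1}^Y\frac{S_A(h\theta)e(-ht)}h\Bigr| .
\end{equation}
\end{lemma}

\begin{proof}
Let \(f(t)=\sum_{a\in A}(\frac12-\{a\theta-t\})\) and \(\Lambda=\sup|f|\). The
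error in~\eqref{eq:disc} is the difference of the values of \(f\) at the
endpoints of \(J\), so \(D(A,\theta)\le2\Lambda\). We may assume that
\(\Lambda>5\). Since \(f(t+s)\le f(t)+Ns\) for \(s\ge0\), there is an arc of
length \(4/N\) on which \(f\) has constant sign and \(|f|\ge\Lambda-5\). At
its midpoint, \eqref{eq:fejer} gives
\[
  |f*F_N|\ge\tfrac34(\Lambda-5)-\tfrac14\Lambda\ge\tfrac12\Lambda-4 .
\]
Finally,
\(f*F_N(t)=\frac1{\pi N}\sum_{Y<N}\im\sum_{h\le Y}S_A(h\theta)e(-ht)/h\).
\end{proof}

\section{Random peaks and the lower bound}\label{sec:lower}

In this section and the next, \(N\) is sufficiently large,
\[
  L=\log N,\qquad H_0=\lfloor L^{20}\rfloor,\qquad H=\lfloor L^{41}\rfloor,
\]
and \(T\) is the function of Lemma~\ref{lem:test}. For real weights
\(p=(p_a)\), write
\[
  S_p(\theta)=\sum_ap_ae(a\theta),\qquad
  \Phi_p(\theta,t)=\sum_ap_aT(a\theta-t),\qquad
  \Phi_p^*(\theta)=\sup_t|\Phi_p(\theta,t)| .
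\]
A \emph{cell} is one of the \(N\) arcs \([i/N,(i+1)/N]\). Call \(\theta\)
\emph{generic} if \(\|n\theta\|\ge N^{-1/10}\) for all \(1\le n\le N^{1/100}\).
The non-generic points have measure at most \(2N^{-0.09}\) and meet
\(O(N^{0.91})\) cells.

Let \(\theta\) be generic, let \(\Psi\) be a trigonometric polynomial of degree
less than \(H\), and let \(I\) consist of \(N\) consecutive integers. Expanding
the square and summing geometric series gives
\begin{equation}\label{eq:mean-square}
  \frac1N\sum_{a\in I}|\Psi(a\theta-t)|^2\le2\int_\bbT|\Psi|^2
  \qquad\text{for every }t\in\bbT .
\end{equation}

\begin{proposition}[Most dilations]\label{prop:most}
There are weights \(p_1,\dots,p_N\in[\frac38,\frac58]\) and a union \(\cB\) of
at most \(NL^{-30}\) cells such that every \(\theta\notin\cB\) is generic and
satisfies \(\Phi_p^*(\theta)\gg\sqrt N\log L\).
\end{proposition}

\subsection{A random tiling of the circle}

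Put
\[
  P=L^{1/4},\qquad \ell=\lfloor L^{1/2}\rfloor,\qquad
  d_*=\prod_{q\le P,\ q\text{ prime}}q^{\ell},\qquad
  K=\lfloor N^{0.8}\rfloor,\qquad R=\lfloor N^{0.95}\rfloor .
\]
Note that \(d_*=N^{o(1)}\). Divide \(\bbT\) into \(K\) \emph{boxes}
\([j/K,(j+1)/K)\), and order the boxes uniformly at random. For
\(y\in\bbT\), let \(j(y)\) be the index of the first box in this order that
contains a point \(dy\) with \(d\mid d_*\), \(d>0\). The \emph{tiles}
\[
  E_j=\{y\in\bbT:j(y)=j\}
\]
partition \(\bbT\). Each is a union of arcs with endpoints in
\((d_*K)^{-1}\bbZ\), and \(|E_j|\le d_*/K\le N^{-3/4}\). Define
\[
  f_j=\ind_{E_j}*F_R,\qquad
  u_j(n)=\sqrt N\Bigl(1-\frac{|n|}R\Bigr)_+\int_{E_j}\sin(2\pi ny)\,dy .
\]
Then \(f_j\ge0\), \(\sum_jf_j=1\), and
\begin{equation}\label{eq:u-facts}
  \sum_nu_j(n)e(nx)=\frac{i\sqrt N}2\bigl(f_j(x)-f_j(-x)\bigr),\qquad
  |u_j|\le N^{-1/4},\qquad \sum_nu_j(n)^2\le N^{1/4}.
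\end{equation}

Call a generic \(\theta\) \emph{typical} if also
\(\|hd_*K\theta\|\ge N^{-1/20}\) for \(1\le h<H\). The points that are not
typical have measure \(O(N^{-1/25})\). For typical \(\theta\) and
\(j=j(\theta)\), the peak produced by the tile of \(\theta\) is the even
function
\begin{equation}\label{eq:Psi}
  \Psi(s)=\sum_nu_j(n)T(n\theta+s)
  =\frac{\sqrt N}2\sum_{1\le h<H}\tau_h
   \bigl(f_j(h\theta)-f_j(-h\theta)\bigr)\cos(2\pi hs).
\end{equation}
By Lemma~\ref{lem:test},
\begin{equation}\label{eq:Psi-L2}
  \int_\bbT\Psi^2\le\frac N{H_0}.
\end{equation}

\begin{lemma}[Height of the peak]\label{lem:height}
There is an absolute constant \(c_0>0\) such that, for every typical
\(\theta\), with probability at least \(1-L^{-1/5}\),
\begin{equation}\label{eq:good}
  \Psi(0)\ge c_0\sqrt N\log L .
\end{equation}
\end{lemma}

\begin{proof}
Since \(\theta\) is generic, the points \(n\theta\) with \(0<|n|\le Hd_*\) lie
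in distinct boxes. In particular, \(j(-h\theta)\ne j(\theta)\) for
\(1\le h<H\).

Let \(b=\lceil\log_2H\rceil\). Let \(\mathcal D^-\) and \(\mathcal D^+\) be the
sets of integers \(\prod_{q\le P}q^{e_q}\) with all exponents in \([b,\ell]\)
and in \([0,\ell+b]\), respectively. Every \(P\)-smooth \(h<H\) satisfies
\(\mathcal D^-\subset\{hd:d\mid d_*\}\subset\mathcal D^+\). Among the boxes of
the points \(n\theta\), \(n\in\mathcal D^+\), the first belongs to some
\(n\in\mathcal D^-\) with probability
\[
  \frac{|\mathcal D^-|}{|\mathcal D^+|}\ge1-\frac{2bP}\ell\ge1-L^{-1/5}.
\]
On this event, \(j(h\theta)=j(\theta)\) for all \(P\)-smooth \(h<H\).

The points \(\pm h\theta\) are at distance at least \(N^{-0.86}\) from
\((d_*K)^{-1}\bbZ\). By~\eqref{eq:fejer}, \(f_j=\ind_{E_j}+O(N^{-0.08})\) at
these points. On the above event we therefore have
\[
  \Psi(0)\ge\frac{\sqrt N}2\Bigl(\sum_{h<H,\ h\ P\text{-smooth}}\tau_h-1\Bigr).
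\]
Consider \(h=nq_1\cdots q_{160}\), where \(n\le L^{1/8}\) and the \(q_i\) are
primes in \((L^{1/8},L^{1/4}]\). Then \(H_0<h\le H/2\), so
\(\tau_h\ge1/(2h)\). Each \(h\) has at most \(160!\) such representations. By
Mertens' theorem, these \(h\) contribute \(\gg\log L\) to the sum.
\end{proof}

We say that the order is \emph{good for \(\theta\)} if~\eqref{eq:good} holds.

\subsection{Bounded weights}

Fix the order of the boxes. Give each tile a uniform sign \(\sigma_j\) and a
uniform centre \(c_j\in\{1,\dots,N\}\), all independent. Since \(u_j\) is
supported on \(|n|<R\), we may regard it as a function on \(\bbZ/N\bbZ\). Set
\begin{equation}\label{eq:w}
  w_a=\sum_j\sigma_ju_j(a-c_j).
\end{equation}
These numbers are not uniformly bounded, so we shall use \(\sin w_a\). The
next lemma shows that this only multiplies each peak by a constant.

\begin{lemma}[Contribution of one tile]\label{lem:one-tile}
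Fix an order and a typical \(\theta\). Write \(u,\sigma,c\) for the data of
the tile \(j(\theta)\), and put \(w'_a=w_a-\sigma u(a-c)\). There is
\(\kappa\in[\frac34,1]\), depending only on \(\theta\) and the order, such
that with probability \(1-O(N^{-1/20})\),
\begin{equation}\label{eq:one-tile}
  \sup_t\Bigl|\sum_{a=1}^N(\sin w_a-\sin w'_a)\,T(a\theta-t)
  -\sigma\kappa\Psi(c\theta-t)\Bigr|\le\sqrt N .
\end{equation}
\end{lemma}

\begin{proof}
The process \(w'\) is stationary on \(\bbZ/N\bbZ\) and independent of
\((\sigma,c)\).

\step{1. Covariances.}
Let \(\rho(n)=\E\,w'_aw'_{a+n}\) for \(|n|\le N/2\). By~\eqref{eq:u-facts},
these are the Fourier coefficients of
\[
  \frac14\sum_{j\ne j(\theta)}\bigl(f_j(x)-f_j(-x)\bigr)^2,
\]
a function with values in \([0,\frac12]\). Hence \(\rho(0)\le\frac12\) and
\(\sum_n\rho(n)^2\le\frac14\). Put \(\kappa=\E\cos w'_a\), so that
\(\kappa\ge1-\frac12\rho(0)\ge\frac34\).

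Suppose that \(X_j\) are independent and symmetric, with
\(|X_j|\le2N^{-1/4}\) and \(\sum_j\E X_j^2\le2\). Then
\[
  \E\cos\Bigl(\sum_jX_j\Bigr)=\prod_j\E\cos X_j
  =\exp\Bigl(-\frac12\sum_j\E X_j^2\Bigr)+O(N^{-1/2}).
\]
Applying this to \(w'_a\) and to \(w'_a\pm w'_{a+n}\) gives
\begin{equation}\label{eq:cov}
  \Cov(\cos w'_a,\cos w'_{a+n})
  =e^{-\rho(0)}\bigl(\cosh\rho(n)-1\bigr)+O(N^{-1/2})
  =O\bigl(\rho(n)^2+N^{-1/2}\bigr).
\end{equation}

\step{2. Linearisation.}
With probability \(1-O(N^{-1/20})\) we have \(R\le c\le N-R\), so the support
of \(u(\cdot-c)\) does not wrap around. Also
\[
  \sin w_a-\sin w'_a=\sigma u(a-c)\cos w'_a+O\bigl(u(a-c)^2\bigr).
\]
By~\eqref{eq:u-facts} and~\eqref{eq:Psi}, the left side
of~\eqref{eq:one-tile} is then at most
\[
  O(N^{1/4})+\sum_{h<H}\tau_h|Z_h|,\qquad
  Z_h=\sum_nu(n)e(hn\theta)(\cos w'_{c+n}-\kappa).
\]
From~\eqref{eq:cov} and~\eqref{eq:u-facts},
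\[
  \E|Z_h|^2\ll\sum_nu(n)^2+N^{-1/2}\Bigl(\sum_n|u(n)|\Bigr)^2\ll N^{3/4}.
\]
Thus \(\E\sum_h\tau_h|Z_h|\ll N^{3/8}L\), and Markov's inequality completes
the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:most}]
Let \(k=1500\). Take \(k\) independent copies \(w^{(1)},\dots,w^{(k)}\)
of~\eqref{eq:w}, each with its own random order, and put
\[
  p_a=\frac12+\frac1{8k}\sum_{l=1}^k\sin w_a^{(l)},\qquad
  \lambda=\frac{c_0}{40k}\sqrt N\log L .
\]

\step{1. Resampling.}
Fix a typical \(\theta\). By Lemma~\ref{lem:height}, at least \(k/2\) of the
orders are good for \(\theta\), except with probability \(O(L^{-k/10})\).
Condition on orders with this property, and select exactly \(k/2\) good
copies. In each selected copy, resample the sign and the centre of the tile
containing \(\theta\). Let \(p'\) be the resulting weights. Given the
variables that were not resampled, \(p\) and \(p'\) are independent and
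identically distributed. By Jensen's inequality,
\begin{equation}\label{eq:resample}
  \PP\{\Phi_p^*(\theta)<\lambda\}^2
  \le\PP\{\Phi_p^*(\theta)<\lambda,\ \Phi_{p'}^*(\theta)<\lambda\}
  \le\PP\{\Phi_{p-p'}^*(\theta)<2\lambda\}.
\end{equation}
Apply Lemma~\ref{lem:one-tile} twice in each selected copy. The terms
\(\sin w'_a\) cancel. With probability \(1-O(N^{-1/20})\) we obtain, uniformly
in \(t\),
\begin{equation}\label{eq:difference}
  8k\,\Phi_{p-p'}(\theta,t)
  =\sum_{i=1}^k\pm\kappa_i\Psi_i(c_i\theta-t)+O(\sqrt N).
\end{equation}
Here \(c_1,\dots,c_k\) are the old and new centres, which are independent and
uniform. The \(\kappa_i\ge\frac34\) and the \(\Psi_i\) are fixed by the
conditioning, and each \(\Psi_i\) satisfies~\eqref{eq:Psi-L2}
and~\eqref{eq:good}.

\step{2. An isolated peak.}
Join distinct indices \(i,i'\) if \(|\Psi_i|\) or \(|\Psi_{i'}|\) exceeds
\(\sqrt N\) at the point \((c_i-c_{i'})\theta\). By~\eqref{eq:mean-square}
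and~\eqref{eq:Psi-L2}, this has probability \(O(1/H_0)\) conditionally on
either centre. A graph on \(k\) vertices without isolated vertices contains a
forest with at least \(k/2\) edges. Exposing the centres outwards from the
roots of each possible forest shows that some index \(i\) is isolated with
probability \(1-O(H_0^{-k/2})\).

If \(i\) is isolated, the right side of~\eqref{eq:difference} at
\(t=c_i\theta\) has modulus at least
\(\frac34c_0\sqrt N\log L-O(\sqrt N)>16k\lambda\). Returning
to~\eqref{eq:resample} and removing the conditioning, we get
\[
  \PP\{\Phi_p^*(\theta)<\lambda\}\ll L^{-k/10}+H_0^{-k/4}+N^{-1/40}\ll L^{-150}.
\]
By Fubini's theorem, we can fix \(p\) such that
\begin{equation}\label{eq:bad-measure}
  |\{\theta\in\bbT:\Phi_p^*(\theta)<\lambda\}|\ll L^{-150}.
\end{equation}

\step{3. From measure to cells.}
Let \(V(\theta)=\sum_{1\le h<H}|S_p'(h\theta)|\). Then
\(|\partial_\theta\Phi_p|\le V\), and Parseval's identity gives
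\(\int V^2\ll H^2N^3\). Hence all but \(O(NL^{-31})\) cells \(J\) satisfy
\(\int_JV^2\le L^{31}H^2N^2\). On such a cell, by Cauchy--Schwarz,
\(\Phi_p^*\) varies by at most \(\sqrt N<\lambda/2\) over any subarc of length
\((NL^{31}H^2)^{-1}\). If the cell contains a point with
\(\Phi_p^*<\lambda/2\), it therefore contains a subarc of this length on which
\(\Phi_p^*<\lambda\). By~\eqref{eq:bad-measure}, there are
\(O(NL^{31}H^2L^{-150})=O(NL^{-37})\) such cells.

Let \(\cB\) be the union of all cells that contain a non-generic point or a
point with \(\Phi_p^*<\lambda/2\). It consists of at most \(NL^{-30}\) cells.
\end{proof}

\section{Exceptional dilations: completing the lower bound}\label{sec:repair}

We use the integers in \((N,2N]\) to create large low harmonics on \(\cB\).
The test function has a very small \(L^2\)-norm, so the peaks of
Section~\ref{sec:lower} survive this change.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
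Take \(p_1,\dots,p_N\) and \(\cB\) from Proposition~\ref{prop:most}. Let
\(\mathcal N_1\subset\cB\) be an \(N^{-3}\)-net of \(\cB\). Let
\(\mathcal N_2\) be an \(N^{-3}\)-net of the set of pairs \((\theta,t)\) with
\(\theta\) generic, chosen inside that set. We may assume that both nets have
\(O(N^6)\) points.

\step{1. A Gaussian perturbation.}
Let \(\Omega\) be the set of nonzero points of \(N^{-1}\bbZ/\bbZ\) within
distance \(L^2/N\) of some \(\pm h\theta\), where \(\theta\in\cB\) and
\(1\le h\le L^5\). This set is symmetric, and \(|\Omega|\ll NL^{-20}\). On real
vectors indexed by \(N<a\le2N\), let \(\Pi\) be the orthogonal projection onto
the vectors whose discrete Fourier transform is supported in \(\Omega\). Let
\(\xi\) be a standard Gaussian vector, and define
\[
  p_a=b+L^7(\Pi\xi)_a\quad(N<a\le2N),\qquad
  b=1-\frac1N\sum_{a\le N}p_a\in\bigl[\tfrac38,\tfrac58\bigr].
\]
Since \(0\notin\Omega\), we have \(\sum_{a\le2N}p_a=N\). Each new weight has
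variance \(L^{14}|\Omega|/N\ll L^{-6}\), so all weights lie in \([0,1]\) with
probability \(1-o(1)\). From now on, \(S_p\) includes all \(2N\) weights.

For generic \(\theta\), the sum \(\sum_{a>N}p_aT(a\theta-t)\) is Gaussian with
mean \(O(N^{1/10}L)\). By~\eqref{eq:mean-square}, its variance is
\(O(L^{14}N/H_0)=O(NL^{-6})\). Thus, with probability \(1-o(1)\),
\begin{equation}\label{eq:harmless}
  \Bigl|\sum_{N<a\le2N}p_aT(a\theta-t)\Bigr|\le\sqrt N
  \qquad\text{for all }(\theta,t)\in\mathcal N_2 .
\end{equation}

\step{2. A large harmonic on \(\cB\).}
We claim that, with probability \(1-o(1)\),
\begin{equation}\label{eq:large-harmonic}
  \max_{1\le h\le L^5}|\re S_p(h\theta)|\ge L^6\sqrt N
  \qquad\text{for all }\theta\in\mathcal N_1 .
\end{equation}
Let \(n=\lceil L\rceil\) and fix \(\theta\in\mathcal N_1\). If
\(\|i\theta\|\le1/(20N)\) for some \(1\le i\le2n\), then
\(\re S_p(i\theta)\ge N/2\) whenever the weights are nonnegative.

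Otherwise there is a positive integer \(q\le2n(20L^2+1)\) such that
\begin{equation}\label{eq:separated}
  \|iq\theta\|\ge L^2/N,\qquad 1\le i\le2n .
\end{equation}
Indeed, if \(q=1\) fails at \(i_0\), take
\(q=i_0\lceil L^2/(N\|i_0\theta\|)\rceil\), for which
\(L^2/N\le\|q\theta\|\le2L^2/N\). Note that \(nq\le L^5\).

Put \(v_i=(\cos(2\pi aiq\theta))_{N<a\le2N}\) for \(1\le i\le n\).
By~\eqref{eq:separated},
\(\langle v_i,v_{i'}\rangle=\frac N2\ind_{i=i'}+O(N/L^2)\). Every grid point
outside \(\Omega\), including zero, is at distance at least \(L^2/N\) from
\(\pm iq\theta\). Parseval's identity therefore gives
\(|v_i-\Pi v_i|^2\ll N/L^2\). Since \(n/L^2\to0\), the Gram matrix of the
vectors \(\Pi v_i\) has least eigenvalue at least \(N/4\).

The Gaussian vector \((\re S_p(iq\theta))_{i\le n}\) thus has covariance at
least \(L^{14}N/4\) times the identity. Whatever its mean, it lies in
\([-L^6\sqrt N,L^6\sqrt N]^n\) with probability at most \((2/L)^n\le N^{-7}\).
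A union bound proves the claim.

\step{3. Rounding.}
Fix weights in \([0,1]\) satisfying~\eqref{eq:harmless}
and~\eqref{eq:large-harmonic}. Include each \(a\le2N\) in a set \(A'\)
independently with probability \(p_a\). For generic \(\theta\),
\eqref{eq:mean-square} gives \(\sum_{a\le2N}T(a\theta-t)^2\ll N/H_0\). By
Hoeffding's inequality, with probability \(1-o(1)\),
\begin{align*}
  \Bigl|\sum_{a\le2N}(\ind_{A'}(a)-p_a)T(a\theta-t)\Bigr|&\le\sqrt N
  &&\text{for }(\theta,t)\in\mathcal N_2,\\
  |\re S_{A'}(h\theta)-\re S_p(h\theta)|&\le L\sqrt N
  &&\text{for }\theta\in\mathcal N_1,\ 1\le h\le L^5 .
\end{align*}
By Chebyshev's inequality, \(\bigl||A'|-N\bigr|\le\sqrt N\) with probability
at least \(1/2\). Fix \(A'\) with all these properties.

Each of the sums above changes by \(o(1)\) when \(\theta\) and \(t\) move by
\(N^{-3}\). For \(\theta\in\cB\), \eqref{eq:large-harmonic}
and~\eqref{eq:one-harmonic} give \(D(A',\theta)\gg L\sqrt N\). For
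\(\theta\notin\cB\), Proposition~\ref{prop:most}, \eqref{eq:harmless}
and~\eqref{eq:test} give \(D(A',\theta)\gg\sqrt N\log L\). Finally, add or
delete at most \(\sqrt N\) elements to obtain \(A\subset[1,2N]\) with
\(|A|=N\). Each such operation changes the discrepancy by at most one, so
\eqref{eq:main-lower} follows.
\end{proof}

\section{Prime multipliers and the upper bound}\label{sec:upper}

Fix a set \(A\subset[1,X]\) with \(|A|=N\). Until the final proof, fix also
\(M\) and \(Q\) with
\begin{equation}\label{eq:MQ}
  (\log X)^4\le M\le N,\qquad 1\le Q\le M^{1/4}.
\end{equation}
Let \(\cM\) and \(\cQ\) be the sets of primes in \((M,2M]\) and \((Q,2Q]\).
They are disjoint. In this section, \(\E\) denotes an average over a finite
set. For \(B\subset A\), define
\[
  G_B(y,u)=\frac1{\sqrt N}\,\E_{m\in\cM}\frac Mm\,S_B(my)e(-mu),\qquad
  g_B(y)^2=\frac1N\,\E_{m\in\cM}|S_B(my)|^2 .
\]
Then
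\begin{equation}\label{eq:trivial}
  |G_B|\le g_B,\qquad |\partial_uG_B|\le13Mg_B,\qquad
  \int_\bbT g_B^2=\frac{|B|}N\le1 .
\end{equation}
Our main estimate gains a power of \(Q\) over these trivial bounds.

\begin{proposition}[Averaging over a prime multiplier]\label{prop:multiplier}
There is an absolute constant \(c_1>0\) such that
\begin{equation}\label{eq:multiplier}
  \int_\bbT\sup_t\,\E_{q\in\cQ}|G_A(q\theta,qt)|\,d\theta\ll Q^{-c_1}.
\end{equation}
\end{proposition}

We use two published inequalities. Normalise norms in the variable \(u\) by
\(\|f\|_r=(M\int_\bbT|f|^r)^{1/r}\). The restriction theorem for the primes,
due to Bourgain~\cite{Bourgain} and stated in \cite[Theorem~2.1]{Green}, says
that for \(r>2\) and all complex \(b_m\),
\[
  \bigl\|\E_{m\in\cM}b_me(m\,\cdot)\bigr\|_r\le C_r\bigl(\E_{m\in\cM}|b_m|^2\bigr)^{1/2}.
\]
Together with Bernstein's inequality, it gives
\begin{equation}\label{eq:restriction}
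  \sup_u|G_B(y,u)|\ll\|G_B(y,\cdot)\|_r\ll g_B(y),\qquad r=3,4 .
\end{equation}
Next, martingale differences \(d_k\) with values in an \(L^4\)-space satisfy
\begin{equation}\label{eq:burkholder}
  \int\Bigl\|\sum_kd_k\Bigr\|_4^2\ll
  \int\Bigl\|\Bigl(\sum_k|d_k|^2\Bigr)^{1/2}\Bigr\|_4^2 ,
\end{equation}
where the integrals are over the underlying probability space. This is the
unconditionality of martingale differences in \(L^4\)
\cite[Section~4.2]{HNVW}, combined with Khintchine's inequality.

\subsection{Estimates for small pieces}

\begin{lemma}[Disjoint small sets]\label{lem:expansion}
Let \(B_1,\dots,B_s\) be disjoint subsets of \(A\), each of size at most
\(\eta N\), and let \(\varnothing\ne\cR\subset\cM\). Put
\[
  \Xi_\cR(y)=\frac1{\sqrt N}\sup_{|\gamma_m|\le1}
  \Bigl(\sum_{i=1}^s\bigl|\E_{m\in\cR}\gamma_mS_{B_i}(my)\bigr|^2\Bigr)^{1/2}.
\]
Then
\begin{equation}\label{eq:expansion}
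  \int_\bbT\Xi_\cR^2\ll\sqrt\eta+\sqrt{\frac{\log X}{|\cR|}} .
\end{equation}
In particular, if \(\eta\ge1/Q\), then
\begin{equation}\label{eq:small-pieces}
  \int_\bbT\sup_u\sum_{i=1}^s|G_{B_i}(y,u)|^2\,dy\ll\sqrt\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let \(V(y)\) be the column vector \(N^{-1/2}(S_{B_i}(y))_{i\le s}\). By
orthogonality, \(\int|V|^2\le1\), and \(\int|\langle V,v\rangle|^2\le\eta\)
for every unit vector \(v\). Consider the positive semidefinite matrix
\(W=VV^*/|V|\), with \(W=0\) where \(V=0\). Its Hilbert--Schmidt norm is
\(|V|\). Duality and Cauchy--Schwarz give
\begin{equation}\label{eq:Xi-W}
  \Xi_\cR(y)^2=\sup_{|v|=1}\bigl(\E_{m\in\cR}|\langle V(my),v\rangle|\bigr)^2
  \le\E_{m\in\cR}|V(my)|\cdot\bigl\|\E_{m\in\cR}W(my)\bigr\|_{\mathrm{op}} .
\end{equation}
The first factor has \(L^2\)-norm at most one. For the second, write
\(W=W_0+W_1+W_2\), keeping the Fourier frequencies \(n=0\), \(0<|n|\le XM\)
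and \(|n|>XM\), respectively.

For a unit vector \(v\), we have \(v^*W_0v\le\int|\langle V,v\rangle|\). Hence
\(\|W_0\|_{\mathrm{op}}\le\sqrt\eta\).

The map \(z\mapsto zz^*/|z|\) is \(3\)-Lipschitz into the Hilbert--Schmidt
norm. Therefore \(\int\|W'\|_{\mathrm{HS}}^2\ll X^2\), and
\(\int\|W_2\|_{\mathrm{HS}}^2\ll M^{-2}\).

Finally, a nonzero integer of modulus at most \(2XM^2\) has \(O(\log X)\)
prime factors in \(\cR\). Each frequency thus occurs in \(O(\log X)\) of the
functions \(W_1(m\,\cdot)\). By Parseval and Cauchy--Schwarz,
\[
  \int_\bbT\bigl\|\E_{m\in\cR}W_1(my)\bigr\|_{\mathrm{HS}}^2\,dy
  \ll\frac{\log X}{|\cR|}.
\]
Integrating~\eqref{eq:Xi-W} proves~\eqref{eq:expansion}. By~\eqref{eq:MQ},
\begin{equation}\label{eq:enough-primes}
  \frac{Q\log X}{|\cM|}\ll\frac{\log M}{\sqrt M}\ll\frac1Q ,
\end{equation}
so the case \(\cR=\cM\) gives~\eqref{eq:small-pieces}.
\end{proof}

Write \(v_q\) for the \(q\)-adic valuation, with \(v_q(0)=\infty\).

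\begin{lemma}[Many valuations]\label{lem:valuations}
Let \(q\in\cQ\), \(c\in\bbZ\), \(B\subset A\) and \(\eta\ge1/Q\). Suppose that
each set \(B_k=\{a\in B:v_q(a-c)=k\}\), \(0\le k\le\infty\), has at most
\(\eta N\) elements. Then
\[
  \int_\bbT\sup_u|G_B(y,u)|^2\,dy\ll\eta^{1/8}.
\]
\end{lemma}

\begin{proof}
As a function of \(y\), \(G_{B_k}(y,u+cy)\) has the frequencies \(m(a-c)\),
all of valuation \(k\). Taken in decreasing order of \(k\), these functions
are martingale differences for the sigma-algebras of \(q^{-k}\)-periodic sets.
The constant term \(k=\infty\) is the initial value. Put
\(\Sigma=(\sum_k|G_{B_k}|^2)^{1/2}\). Since translation in \(u\) preserves
norms, \eqref{eq:restriction} and~\eqref{eq:burkholder} give
\[
  \int\sup_u|G_B|^2\ll\int\|\Sigma\|_4^2
  \le\int\bigl(\sup_u\Sigma\bigr)^{1/2}\|\Sigma\|_3^{3/2}
  \le\Bigl(\int\sup_u\Sigma^2\Bigr)^{1/4}\Bigl(\int\|\Sigma\|_3^2\Bigr)^{3/4}.
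\]
The first factor is \(O(\eta^{1/8})\) by~\eqref{eq:small-pieces}. The second
is \(O(1)\), because
\(\|\Sigma\|_3^2\le\sum_k\|G_{B_k}\|_3^2\ll\sum_kg_{B_k}^2\).
\end{proof}

\subsection{Coincidences of peaks}

\begin{lemma}[Counting peaks]\label{lem:peaks}
Let \(0<\delta\le1\) and \(g_B(y)\le1/\delta\). There is a set \(U\subset\bbT\)
of \(O(\delta^{-10})\) points such that every \(u\) with
\(|G_B(y,u)|\ge\delta\) lies within \(\delta^2/(100M)\) of \(U\).
\end{lemma}

\begin{proof}
Take a maximal \(\delta^2/(100M)\)-separated set \(U\) of such points.
By~\eqref{eq:trivial}, \(|G_B|\ge\delta/2\) on the disjoint arcs of that length
centred at \(U\). Thus~\eqref{eq:restriction} with \(r=4\) gives
\(\delta^6\,\#U\ll\delta^{-4}\).
\end{proof}

\begin{definition}[Spread sets]
A \emph{\(q\)-ball} is a residue class \(c+q^k\bbZ\) with \(k\ge0\). Its
\emph{children} are the \(q\) classes modulo \(q^{k+1}\) that it contains. A
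set \(B\subset A\) is \emph{\(\eta\)-spread} in a \(q\)-ball if it lies in the
ball and has at most \(\eta N\) elements in each child.
\end{definition}

Any two \(q\)-balls are disjoint or nested. A subset of an \(\eta\)-spread set
is \(\eta\)-spread in the same ball.

\begin{lemma}[Two peaks rarely coincide]\label{lem:coincide}
Let \(q\in\cQ\), \(1/Q\le\eta\le1\), \(0<\delta\le1\) and \(B,B'\subset A\).
Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item \(d=d'=1\), and \(B,B'\) lie in disjoint \(q\)-balls.
\item \(d=d'=1\), the set \(B'\) is \(\eta\)-spread in a \(q\)-ball, and \(B\)
      lies in a child of that ball.
\item \(d=q\), \(d'\in\cQ\setminus\{q\}\), and \(B=B'\) is \(\eta\)-spread in a
      \(q\)-ball.
\end{enumerate}
Then the set of \(\theta\) for which some \(t\) satisfies
\begin{equation}\label{eq:both}
  |G_B(d\theta,dt)|\ge\delta\quad\text{and}\quad|G_{B'}(d'\theta,d't)|\ge\delta
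\end{equation}
has measure \(O(\delta^2+\delta^{-20}\sqrt\eta)\).
\end{lemma}

\begin{proof}
We may assume that both sets are nonempty. Discard the \(\theta\) with
\(g_B(d\theta)>1/\delta\) or \(g_{B'}(d'\theta)>1/\delta\). These have measure
at most \(2\delta^2\). Let \(\mathcal C\) be the remaining part of the set in
question.

\step{1. Shifts that preserve the first peak.}
Choose \(c\in B\). In cases (b) and (c), write the ball as \(c+q^k\bbZ\). In
case (a), choose \(c'\in B'\) and let \(k=v_q(c-c')\), so that
\(B\subset c+q^{k+1}\bbZ\) and \(B'\subset c'+q^{k+1}\bbZ\). In every case,
\(q^{k+1}\) divides \(d(a-c)\) for \(a\in B\). With \(s_j=j/q^{k+1}\), it
follows that
\begin{equation}\label{eq:shift}
  G_B\bigl(d(\theta+s_j),d(t+cs_j)\bigr)=G_B(d\theta,dt),\qquad
  g_B\bigl(d(\theta+s_j)\bigr)=g_B(d\theta).
\end{equation}
We estimate
\[
  |\mathcal C|=\int_\bbT\E_{0\le j<q}\ind_{\mathcal C}(\theta+s_j)\,d\theta .
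\]
Fix \(\theta\) at which the integrand is nonzero. Then
\(g_B(d\theta)\le1/\delta\). Let \(U\subset[0,1)\) be given by
Lemma~\ref{lem:peaks} for \(B\) and \(y=d\theta\).

Suppose that \(\theta+s_j\in\mathcal C\), and write the corresponding point
in~\eqref{eq:both} as \(t+cs_j\). By~\eqref{eq:shift}, \(t\) is within
\(\delta^2/(100Md)\) of \((u+i)/d\) for some \(u\in U\) and \(i\in\bbZ\). Since
\(d'\le2d\), the derivative bound in~\eqref{eq:trivial} shows that
\begin{equation}\label{eq:Yj}
  Y_j(u):=\max_{i\in\bbZ}\Bigl|G_{B'}\Bigl(d'(\theta+s_j),\,
  d'\Bigl(\frac{u+i}d+cs_j\Bigr)\Bigr)\Bigr|\ge\frac\delta2 .
\end{equation}
For each of the \(O(\delta^{-10})\) points \(u\in U\), we bound the proportion
of \(j\) satisfying~\eqref{eq:Yj}.

\step{2. Case (a).}
Here \(g_{B'}(\theta)=g_{B'}(\theta+s_j)\) for all \(j\), so
\(g_{B'}(\theta)\le1/\delta\). Also
\(Y_j(u)=|G_{B'}(\theta,u+(c-c')s_j)|\). The points \((c-c')s_j\) are distinct
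multiples of \(1/q\) modulo one, and \(q\le M\). By Lemma~\ref{lem:peaks}, only
\(O(\delta^{-10})\) indices satisfy~\eqref{eq:Yj}. Hence
\(|\mathcal C|\ll\delta^{-20}/q\le\delta^{-20}\eta\).

\step{3. Cases (b) and (c).}
Let \(B'_l=\{a\in B':(a-c)/q^k\equiv l\pmod q\}\). Split \(\cM\) into its
nonempty classes \(\cM_r\) modulo \(q\), and put
\(\omega_r=|\cM_r|/|\cM|\). Since \(d\mid q\), the factor \(e(-md'i/d)\) is
constant on each \(\cM_r\). With \(\gamma_m=(M/m)e(-md'u/d)\), convexity gives
\[
  Y_j(u)^2\le\frac1N\sum_r\omega_r
  \Bigl|\sum_{l=0}^{q-1}e\Bigl(\frac{rd'lj}q\Bigr)\,
  \E_{m\in\cM_r}\gamma_mS_{B'_l}(md'\theta)\Bigr|^2 .
\]
As \(q\nmid rd'\), averaging over \(j\) yields
\[
  \E_jY_j(u)^2\le\sum_r\omega_r\,\Xi_{\cM_r}(d'\theta)^2,
\]
where \(\Xi\) is formed from the sets \(B'_l\). The right side does not depend
on \(u\). By Lemma~\ref{lem:expansion}, Cauchy--Schwarz
and~\eqref{eq:enough-primes}, its integral is
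\[
  \ll\sqrt\eta+\sqrt{q\log X/|\cM|}\ll\sqrt\eta .
\]
Markov's inequality now gives \(|\mathcal C|\ll\delta^{-12}\sqrt\eta\).
\end{proof}

\subsection{Decomposition into spread sets}

The set \(A\) need not be spread. The next lemma attributes each of its peaks
to a single spread subset. The error is additive, which will allow us to
repeat the argument for many primes. Put
\begin{equation}\label{eq:etas}
  \varepsilon=Q^{-10^{-6}},\qquad
  \eta_1=\varepsilon^6,\qquad\eta_2=\varepsilon^{128},\qquad
  \eta_3=\varepsilon^{6000}.
\end{equation}

\begin{lemma}[One prime]\label{lem:one-prime}
Let \(q\in\cQ\) and \(B\subset A\). There are disjoint sets
\(B_1,\dots,B_s\subset B\), each \(\eta_3\)-spread in some \(q\)-ball, such
that for all \(y\) outside a set of measure \(O(\varepsilon)\),
\begin{equation}\label{eq:one-prime}
  |G_B(y,u)|\le\max_{i\le s}|G_{B_i}(y,u)|+4\varepsilon
  \qquad\text{for every }u .
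\end{equation}
An empty maximum is understood to be zero.
\end{lemma}

\begin{proof}
If \(|B|\le\eta_1N\), take \(s=0\) and use~\eqref{eq:small-pieces}. Otherwise,
call a \(q\)-ball \emph{heavy} if it contains more than \(\eta_1N\) elements of
\(B\). The ball \(\bbZ\) is heavy. There are finitely many heavy balls, because
\(\eta_1N\ge1\). Each \(a\in B\) lies in a smallest heavy ball
\(\mathfrak b(a)\), and in a child of \(\mathfrak b(a)\) that is not heavy.
The distinct children arising in this way are disjoint. We divide \(B\) into
three parts.

\step{1. Children of intermediate size.}
Let \(C_1,\dots,C_n\) be the intersections of \(B\) with those of these
children that contain more than \(\eta_3N\) elements of \(B\). Then
\(n\le1/\eta_3\) and \(|C_i|\le\eta_1N\). Apply Lemma~\ref{lem:coincide}(a) to
all pairs, with \(\delta=\varepsilon\eta_3\) and \(\eta=1/Q\). Outside a set of
\(y\) of measure
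\[
  \ll\eta_3^{-2}\bigl(\delta^2+\delta^{-20}Q^{-1/2}\bigr)\ll\varepsilon^2,
\]
for every \(u\) at most one of the \(|G_{C_i}(y,u)|\) reaches \(\delta\).
By~\eqref{eq:small-pieces}, all of them are at most \(\varepsilon\) outside a
set of measure \(O(\sqrt{\eta_1}/\varepsilon^2)=O(\varepsilon)\). Off these
sets, \(\sum_i|G_{C_i}|\le2\varepsilon\).

For each heavy ball \(\mathfrak b\), define
\[
  R_{\mathfrak b}=\{a\in B\setminus(C_1\cup\dots\cup C_n):\mathfrak b(a)=\mathfrak b\}.
\]
These sets partition the rest of \(B\), and \(R_{\mathfrak b}\) is
\(\eta_3\)-spread in \(\mathfrak b\).

\step{2. Small remainders.}
There are at most \(1/\eta_1\) minimal heavy balls. Choose an integer \(c\) in
each. Assign every heavy ball \(\mathfrak b\) with
\(|R_{\mathfrak b}|\le\eta_2N\) to one of the chosen integers that it contains.
Let \(R(c)\) be the union of the sets \(R_{\mathfrak b}\) assigned to \(c\).

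Suppose that \(\mathfrak b=c+q^k\bbZ\) is assigned to \(c\) and that
\(a\in R_{\mathfrak b}\). If \(\mathfrak b\) is not minimal, its child
containing \(c\) is heavy, so \(v_q(a-c)=k\). If \(\mathfrak b\) is minimal,
then \(v_q(a-c)\ge k\), which exceeds all the preceding values. Hence each
level set of \(v_q(\cdot-c)\) in \(R(c)\) lies in a single
\(R_{\mathfrak b}\). Lemma~\ref{lem:valuations} gives
\[
  \int_\bbT\sum_c\sup_u|G_{R(c)}(y,u)|\,dy\ll\eta_1^{-1}\eta_2^{1/16}=\varepsilon^2 .
\]
Thus \(\sum_c|G_{R(c)}|\le\varepsilon\) outside a set of measure
\(O(\varepsilon)\).

\step{3. Large remainders.}
Let \(B_1,\dots,B_s\) be the sets \(R_{\mathfrak b}\) of size greater than
\(\eta_2N\), so that \(s\le1/\eta_2\). Their balls are distinct. Each pair,
suitably ordered, satisfies (a) or (b) of Lemma~\ref{lem:coincide} with
\(\eta=\eta_3\). Take \(\delta=\varepsilon\eta_2\). Outside a set of measure
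\[
  \ll\eta_2^{-2}\bigl(\delta^2+\delta^{-20}\sqrt{\eta_3}\bigr)\ll\varepsilon^2,
\]
we get \(\sum_i|G_{B_i}|\le\max_i|G_{B_i}|+\varepsilon\) for every \(u\).
Adding the three estimates proves~\eqref{eq:one-prime}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multiplier}]
By~\eqref{eq:trivial}, we may assume that \(Q\) is large. Put
\[
  \rho=\varepsilon^{1/100},\qquad \eta_0=\rho^8,\qquad r=\lceil\rho^{-10}\rceil .
\]
Then \(r\le|\cQ|\). By averaging over the \(r\)-element subsets of \(\cQ\), it
suffices to prove that any distinct \(q_1,\dots,q_r\in\cQ\) satisfy
\begin{equation}\label{eq:r-primes}
  \int_\bbT\sup_t\frac1r\sum_{i=1}^r|G_A(q_i\theta,q_it)|\,d\theta\ll\rho .
\end{equation}

\step{1. Successive decompositions.}
Start with \(\cF_0=\{A\}\). To form \(\cF_i\), apply
Lemma~\ref{lem:one-prime} with the prime \(q_i\) to every member of
\(\cF_{i-1}\), and keep the pieces of size greater than \(\eta_0N\). Each
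family consists of at most \(1/\eta_0\) disjoint sets. For every \(i\), each
member of \(\cF_r\) is \(\eta_3\)-spread in some \(q_i\)-ball.

The pieces that were not kept, over all stages, are disjoint. Let \(\zeta(y)\)
be the maximum of \(\sup_u|G_B(y,u)|\) over these pieces.
By~\eqref{eq:small-pieces}, \(\int\zeta\ll\eta_0^{1/4}=\rho^2\).
Iterating~\eqref{eq:one-prime}, we find that outside a set of \(y\) of measure
\(O(r\varepsilon/\eta_0)\),
\begin{equation}\label{eq:iterated}
  |G_A(y,u)|\le\max_{B\in\cF_r}|G_B(y,u)|+\zeta(y)+4r\varepsilon
  \qquad\text{for every }u .
\end{equation}

\step{2. Each piece serves at most one prime.}
Apply Lemma~\ref{lem:coincide}(c), with \(\delta=\varepsilon\) and
\(\eta=\eta_3\), to every \(B\in\cF_r\) and every pair of the primes \(q_i\).
We obtain a set \(\Theta\) of measure \(O(r^2\varepsilon/\eta_0)\) such that
every \(\theta\notin\Theta\) has two properties. First, \eqref{eq:iterated}
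holds at all the points \(y=q_i\theta\). Second, for each \(t\) and each
\(B\in\cF_r\), at most one index \(i\) has
\(|G_B(q_i\theta,q_it)|\ge\varepsilon\). For such \(\theta\) and any \(t\), all
but at most \(1/\eta_0\) indices therefore satisfy
\[
  |G_A(q_i\theta,q_it)|\le\zeta(q_i\theta)+5r\varepsilon .
\]

Let \(g(\theta)^2=r^{-1}\sum_ig_A(q_i\theta)^2\), so that \(\int g^2=1\). By
Cauchy--Schwarz, the other indices contribute at most
\((r\eta_0)^{-1/2}g(\theta)\) to the average in~\eqref{eq:r-primes}. On
\(\Theta\), the whole average is at most \(g(\theta)\). The integral
in~\eqref{eq:r-primes} is thus
\[
  \ll\rho^2+r\varepsilon+(r\eta_0)^{-1/2}+(r^2\varepsilon/\eta_0)^{1/2}\ll\rho .
  \qedhere
\]
\end{proof}

\subsection{Summing over the frequencies}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For a function \(f\) on \(\bbT^2\), put
\(\|f\|_*=\int\sup_t|f(\theta,t)|\,d\theta\). This norm is invariant under the
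substitution \((\theta,t)\mapsto(n\theta,nt)\) for \(n\ge1\). By
Lemma~\ref{lem:smoothing}, it suffices to show that, for every \(Y<N\),
\begin{equation}\label{eq:goal}
  \Bigl\|\sum_{h\le Y}\frac{S_A(h\theta)e(-ht)}h\Bigr\|_*\ll\sqrt N\log\log X .
\end{equation}
The term \(h\) has norm at most \(\sqrt N/h\). We shall repeatedly use Mertens'
estimate: the reciprocals of the \(y\)-smooth integers have sum
\(\asymp\log y\) for \(y\ge2\).

Let \(M_0\) be the least power of two with \(M_0\ge(\log X)^4\). The
\(M_0\)-smooth \(h\) contribute \(O(\sqrt N\log\log X)\). Now let \(M\) be a
power of two with \(M_0\le M<N\). We claim that the \(h\) whose largest prime
factor lies in \(\cM\) contribute \(O(\sqrt N/\log M)\). Summing over these
\(M\) then gives \(O(\sqrt N\log\log X)\), since \(N\le X\), and
proves~\eqref{eq:goal}.

We have \(\sum_{m\in\cM}1/m\ll1/\log M\). Hence the \(h\) in question that have
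at least two prime factors in \(\cM\), counted with multiplicity, satisfy
\(\sum1/h\ll1/\log M\). The others are uniquely of the form \(h=nm\), with
\(m\in\cM\) and \(n\) an \(M\)-smooth integer. Those with
\(Y/(2M)<n\le Y/M\) also satisfy \(\sum1/h\ll1/\log M\). For \(n\le Y/(2M)\),
every \(m\in\cM\) occurs, and
\[
  \sum_{m\in\cM}\frac{S_A(nm\theta)e(-nmt)}{nm}
  =\frac{\sqrt N\,|\cM|}M\cdot\frac{G_A(n\theta,nt)}n .
\]
Since \(|\cM|/M\ll1/\log M\), the claim follows from
\begin{equation}\label{eq:cofactors}
  \Bigl\|\sum_{n\ M\text{-smooth}}\frac{|G_A(n\theta,nt)|}n\Bigr\|_*\ll1 .
\end{equation}

To prove this, write \(n=n_0n'\), where \(n'\) is \(M^{1/4}\)-smooth and all
prime factors of \(n_0\) lie in \((M^{1/4},M]\). The sum of \(1/n_0\) over all
such \(n_0\) is \(O(1)\). If \(n'>1\), write \(n'=qn_1\), with \(q\) its
largest prime factor. Then \(Q<q\le2Q\) for a power of two
\(1\le Q\le M^{1/4}\), and \(n_1\) is \(2Q\)-smooth. All terms
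in~\eqref{eq:cofactors} are nonnegative, so we may drop every other
restriction on \(n_0,n_1,q\). By the invariance of the norm and
Proposition~\ref{prop:multiplier}, the left side of~\eqref{eq:cofactors} is
\[
  \ll\|G_A\|_*+\sum_Q\log(2Q)\,\frac{|\cQ|}Q\,
  \bigl\|\E_{q\in\cQ}|G_A(q\theta,qt)|\bigr\|_*
  \ll1+\sum_QQ^{-c_1}\ll1 .
  \qedhere
\]
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together give
Corollary~\ref{cor:exact}.

\end{document}
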